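# Uniform Estimates for a Perturbed Hankel Determinant: The MIMO Outage Probability at All Dimensions, Powers and Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Hankel determinant of the weight $x^\alpha e^{-x}(x+t)^{-\nu}$, which is, after normalization, the Laplace transform of the mutual information of a single-user MIMO channel. Chen and McKay expressed it through a Painlevé V transcendent. We show that this transcendent obeys a comparison principle, and that it always lies between an explicit algebraic function and that function plus $1/4$. We then evaluate the determinant in elementary terms, up to a factor bounded by an absolute constant, for every dimension and all $\alpha\ge0$, $\nu>0$, $t>0$. The factor is $1+O(\omega^{-2})$ when one explicit parameter $\omega$ is large. As a consequence, we determine the outage probability within an absolute constant factor for all antenna numbers, signal-to-noise ratios and rates. We also give a formula whose relative error tends to zero, uniformly, as $\omega$ and the size of the channel matrix grow.

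## 1 Introduction and Preliminaries

The reliability of a slowly fading multiple-input multiple-output (MIMO) link is measured by its outage probability, the probability that the mutual information falls below the transmission rate. It depends on the two antenna numbers, the signal-to-noise ratio (SNR) $P$, and the rate $R$. Chen and McKay [1] reduced its study to the Hankel determinant
$$D_n(t,\lambda)=\det\Big(\int_0^\infty x^{i+j+\alpha}e^{-x}(x+t)^\lambda dx\Big)_{i,j=0}^{n-1},$$
and represented this determinant by a solution of Painlevé V. They extracted large-$n$ corrections at fixed $P$, and left open a rigorous treatment of $n$ and $P$ growing together.

Later work has proceeded one regime at a time. When the parameters scale proportionally, Gaussian fluctuations and $1/n$ expansions are established [2, 3], and much more general channels have now been analyzed [4]. Li, McKay and Chen [5] developed the Painlevé expansions further. The double scaling limit with $nt$ fixed is studied in [6, 7], and Min and Wu [8] give expansions for large $n$ at fixed $t$ and for large $t$ at fixed $n$. For fixed dimensions and $P\to\infty$, Zheng and Tse [9] found the exponent of the outage probability; see also [10]. Closest to our aim is the work of Kazakopoulos, Mertikopoulos, Moustakas and Caire [11]. They used a formal large-$n$ Coulomb fluid argument to obtain an approximation covering all $R$ and $P$. We know of no earlier error bound that is uniform across these regimes.

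In this paper we prove such bounds for all negative $\lambda$, the range that governs both outage and the Gallager exponent. No relation between the parameters is assumed, and none of them has to be large. The main observation is that the Painlevé equation, once solved for the undifferentiated unknown, is monotone in the second derivative. The classical method of sub- and supersolutions then applies.

The rest of this section recalls the Painlevé representation and introduces its algebraic approximation. Section 2 proves the comparison principle and sharp bounds on the transcendent (Theorem 1). Section 3 gives the uniform evaluation of the determinant (Theorem 2), and Section 4 treats the outage probability (Theorem 3). The algebraic computations are collected in the Appendix.

Throughout, $C$ and $c$ are positive **absolute** constants that may change from line to line. The symbols $O(\cdot)$ and $\asymp$ refer to such constants.

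### 1.1 Single-User MIMO and the Painlevé V Equation

Consider an i.i.d. Rayleigh channel with $n_t$ transmit and $n_r$ receive antennas and equal power allocation. Put $n=\min(n_t,n_r)$, $m=\max(n_t,n_r)$, $\alpha=m-n$ and $t=n_t/P$. The mutual information is $I=\sum_{j=1}^n\log(1+x_j/t)$, where the $x_j>0$ have joint density proportional to
$$\prod_j x_j^\alpha e^{-x_j}\prod_{i<j}(x_i-x_j)^2 .$$
We allow any real $\alpha\ge0$. Let $P_{\rm out}(R)=\Pr(I<R)$ and, for $\nu>0$,
$$M=M(\nu,t)=\mathbb E\,e^{-\nu I}=t^{n\nu}D_n(t,-\nu)/D_n(t,0).$$
We write $\vartheta=t\,d/dt$ and $ds=dt/t$, and set
$$h=\vartheta\log M,\qquad r=-h',\qquad \rho=th''=-\vartheta r .$$
Differentiating under the expectation shows that $0<h<n\nu$ and $h(\infty)=0$. Also $\log M=-\int_t^\infty h\,ds$.

Let $(n_1,n_2,n_3)=(n,m,\nu)$, with elementary symmetric functions $e_1,e_2,e_3$. Define
$$p(r)=r(r+n)(r+m)(r+\nu),\qquad q(r)=2\sqrt{p(r)}-2r^2-e_1r .$$
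We use two results of [1, Section 2], which hold for all $\alpha>-1$ by [8, Section 2]. The first is Theorem 1 of [1], which in our notation reads
$$\rho^2=X^2-4p(r),\qquad X=h+(t+e_1)r+2r^2. \tag{1.1}$$
The second involves the monic orthogonal polynomials $P_j$ of the weight $W=x^\alpha e^{-x}(x+t)^{-\nu}$:
$$r=-\frac{\nu}{\|P_{n-1}\|^2}\int_0^\infty\frac{P_nP_{n-1}W}{x+t}\,dx. \tag{1.2}$$

### 1.2 The Algebraic Approximation

Below, $\{i,j,k\}=\{1,2,3\}$. Let $y_1,y_2,y_3$ be the positive solution of
$$n_i=t\,y_i(1+y_j+y_k),\qquad i=1,2,3. \tag{1.3}$$
Put $Y_2=y_1y_2+y_1y_3+y_2y_3$, $Y_3=y_1y_2y_3$, and
$$S=1+y_1+y_2+y_3,\qquad \Pi=S+Y_2+Y_3,\qquad J=S^2+4Y_3,\qquad \omega=t\sqrt J .$$
With $L_i=\log(1+y_i)$ and $K_i=L_j+L_k-\log(1+y_j+y_k)$, define
$$F=\tfrac12\sum_i n_i^2K_i-\sum_i n_jn_kL_i+\tfrac12t^2Y_3(3S+1),$$
$$E=\tfrac1{24}\log J+\tfrac1{12}\sum_i\log\frac{1+y_i}{1+y_j+y_k},$$
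$$R_0=nL_2+mL_1-ty_1y_2-\nu K_3,\qquad \sigma^2=K_3 .$$

**Remark 1.** The functions $F$ and $E$ are the first two terms of the formal topological expansion, which is known in other coordinates [11, 12]. Our contribution is the control of the error. At $\nu=0$ we have $y_3=F=E=0$ and $\omega^2=\alpha^2+2t(n+m)+t^2$, and $R_0,\sigma^2$ are the Coulomb fluid mean and variance of [1].

We also need
$$d=\sum_{j=1}^n\min(\nu,\alpha+2j-1),\qquad \varepsilon=\min_{1\le j\le n}|\nu-(\alpha+2j-1)|,$$
$$\gamma=\max_i(n_i-n_j-n_k)=\max(\alpha-\nu,\ \nu-n-m),\qquad q_\infty=e_2-e_1^2/4 .$$
Note that $\varepsilon=1+\gamma$ if $\gamma\ge0$, and $\varepsilon\le1$ if $\gamma<0$. For any $g$, direct expansion gives
$$(g+e_1r+2r^2)^2-4p(r)=g^2+\big(\tfrac12A+2e_1(g-q_\infty)\big)r+4(g-q_\infty)r^2, \tag{1.4}$$
where $A=\prod_i(e_1-2n_i)$. If $\gamma<0$, then $A>0$.

The next two lemmas are proved in the Appendix.

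**Lemma 1.**

(a) *The system (1.3) has a unique positive solution. The function $q'(r)-t$ is positive for $r<r_0:=tY_3$ and negative for $r>r_0$, and $q'$ decreases on the interval where it is positive. Moreover*
$$h_0(t):=\max_{r>0}\big(q(r)-tr\big)=t^2Y_3S,\qquad h_0'=-r_0,\qquad \sqrt{p(r_0)}=t^2Y_3\Pi .$$

(b) *Put $w_0=tr_0$, $\rho_0=-\vartheta r_0$ and $\kappa_0=\rho_0/r_0$. Then $\kappa_0=2\Pi/J$ and*
$$\delta_1:=\frac{\rho_0^2}{4\sqrt{p(r_0)}}=\frac{Y_3\Pi}{J^2}=\frac{\kappa_0w_0}{2\omega^2}.$$

(c) *We have $F=-\int_t^\infty h_0\,ds$, $E=\int_t^\infty\delta_1\,ds$, $\partial_\nu F=-R_0$ and $\partial_\nu^2F=\sigma^2$.*

(d) *If $\gamma\ge0$, then $h_0(0+)=d$. If $\gamma<0$, then $h_0(0+)=q_\infty=d-(1-\varepsilon)^2/4$.*

**Lemma 2.**

(a) *We have $8\delta_1\le\kappa_0\le2$ and $\kappa_0/2\le\vartheta\log\omega\le1$. If $\gamma<0$, then $\kappa_0\ge1/11$, and hence $\omega(0+)=0$.*

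(b) *Put $f_0=h_0(0+)-h_0$. If $\omega(t_1)\le K$, then $w_0\le f_0\le C_K(t/t_1)^{1/6}$ for $t\le t_1$, where $C_K$ depends only on $K$.*

(c) *Each of the functions $a=\rho_0,\ \delta_1,\ \delta_1/\omega^2$ satisfies $|\vartheta a|+|\vartheta^2a|\le Ca$.*

(d) *We have $|\partial_\nu\omega|\le C$ and $|\partial_\nu E|+|\partial_\nu\log\sigma|\le C/\omega$. If $\omega\ge1$, then $\omega^2\sigma^2\ge c\min(\omega,nm)$.*

Finally, let $a_i=ty_i$ and let $\ell$ be the index of the largest $n_i$. Since $n_i-n_j=t(y_i-y_j)(1+y_k)$, the number $a_\ell$ is the largest $a_i$. From (1.3),
$$\omega^2=(t+a_1+a_2+a_3)^2+4w_0,\qquad \gamma=a_\ell-a_j-a_k-2w_0/a_\ell, \tag{1.5}$$
where $j,k$ are the other two indices. In particular, $\omega\ge\max(t,\gamma)$.

## 2 Exact Bounds via a Comparison Principle

**Theorem 1.** *For all $n\ge1$, $\alpha\ge0$, $\nu>0$ and $t>0$, the difference $\delta=h-h_0$ satisfies*
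$$0\le\delta\le\tfrac14,$$
*and both constants are best possible. In particular, $M\le e^F$, and $P_{\rm out}(R)\le e^{F+\nu R}$ for every $R$.*

The proof rests on the following qualitative facts.

**Lemma 3.** *We have $r>0$, $h(0+)=d$ and $\rho\ge0$.*

*Proof.* By orthogonality, the integral in (1.2) equals
$$\frac{P_{n-1}(-t)}{P_n(-t)}\int_0^\infty\frac{P_n^2W}{x+t}dx .$$
This is negative, because all zeros of the $P_j$ are positive. Hence $r>0$, so $h(0+)$ exists and equals $\lim_{t\to0}\log M/\log t$.

We compute this limit as in [9]. On $x_1<\dots<x_n$ the squared Vandermonde factor is at most $\prod_j x_j^{2j-2}$. Integrating each variable separately gives $M\le t^{d+o(1)}$. For the reverse inequality, restrict to $x_j/t\in[2j,2j+1]$ when $\alpha+2j-1<\nu$, and to $x_j\in[2j,2j+1]$ otherwise.

The function $r$ is analytic and not constant, so differentiating (1.1) gives
$$\vartheta^2r=(t+e_1+4r)X-2p'(r).$$
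At a zero of $\rho$ we have $X=2\sqrt{p(r)}$, because $X>0$. There $\vartheta^2r=2\sqrt{p(r)}\,(t-q'(r))$, which has the sign of $r-r_0$.

Suppose $\vartheta r>0$ on a maximal interval $(t_a,t_b)$. Since $r$ is integrable at infinity, $t_b<\infty$. Then $\vartheta^2r(t_b)\le0$, so $r(t_b)\le r_0(t_b)$. As $r_0$ decreases, $r(t_a+)<r_0(t_b)<r_0(t_a+)$.

If $t_a>0$, it follows that $\vartheta r(t_a)=0$ and $\vartheta^2r(t_a)<0$, a contradiction. If $t_a=0$, then $r$ is bounded near $0$, so $\rho\to0$ along some sequence $t\to0$. Equation (1.1) then gives $d=q(r(0+))<\sup q=h_0(0+)$, contradicting Lemma 1(d). ∎

Put $G(r,\rho)=\sqrt{4p(r)+\rho^2}-2\sqrt{p(r)}$. It increases with $|\rho|$ and satisfies
$$\frac{\rho^2}{4\sqrt p}\Big(1-\frac{\rho^2}{16p}\Big)\le G\le\min\Big(|\rho|,\frac{\rho^2}{4\sqrt p}\Big). \tag{2.1}$$
For a $C^2$ function $u$ with $r_u=-u'>0$, define
$$\Phi[u]=q(r_u)-tr_u+G(r_u,tu'').$$
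Since $X>0$, equation (1.1) says that $h=\Phi[h]$.

**Lemma 4.** *At an interior local maximum of $h-u$, we have $h\le\Phi[u]$. At an interior local minimum where $u''\ge0$, we have $h\ge\Phi[u]$.*

*Proof.* In both cases $r_u=r$. In the first, $0\le h''\le u''$ by Lemma 3. In the second, $0\le u''\le h''$. ∎

Thus, if $\Phi[u]\le u$ on an interval and $\limsup(h-u)\le0$ at both ends, then $h\le u$ throughout. The reversed statement holds for convex $u$.

*Proof of Theorem 1.* We have $\Phi[h_0]-h_0=G(r_0,\rho_0)\in[0,\delta_1]$, and $\delta_1\le1/4$ by Lemma 2(a). By Lemma 4, every interior minimum of $\delta$ is nonnegative and every interior maximum is at most $1/4$. At the ends, $\delta(\infty)=0$ and $\delta(0+)\in[0,1/4]$, with $\delta(0+)=1/4$ when $\nu=\alpha+1$. The last two claims follow from $\log M=F-\int_t^\infty\delta\,ds$ and Markov's inequality. ∎

**Remark 2.** The Gallager function of [1] is $-\log M(\nu,(1+\nu)n_t/P)$ for $0<\nu\le1$. Replacing $\log M$ by $F$ therefore gives an achievable error exponent for every antenna configuration.

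## 3 Uniform Characterization of the Hankel Determinant

The function $\omega$ increases with $t$. Let $t_*=\inf\{t>0:\omega\ge1\}\in[0,1]$, and put
$$\Lambda(\tau)=1+\int_\tau^1x^{\varepsilon-1}dx .$$
Define
$$\Psi(\nu,t)=\begin{cases}F-E, & t\ge t_*,\\[2pt] (F-E)|_{t=t_*}+d\log(t/t_*)+\log\Lambda(t/t_*), & t<t_*.\end{cases}$$

**Theorem 2.** *There is an absolute constant $C$ such that, for all $n\ge1$, $\alpha\ge0$, $\nu>0$ and $t>0$,*
$$\big|\log M(\nu,t)-\Psi(\nu,t)\big|\le\frac{C}{\max(1,\omega^2)} .$$

**Remark 3.** For $n=m=\nu=t=1$, the values are $\log M\approx-0.5169$, $F\approx-0.5085$ and $\Psi\approx-0.5161$.

We prove the two cases of Theorem 2 in turn.

### 3.1 Analysis for $t\ge t_*$

By Lemma 1(c), we must show that
$$\int_t^\infty|\delta-\delta_1|\,ds\le C\omega^{-2}. \tag{3.1}$$

**Perturbing $h_0$.** Let $u=h_0+\varphi$. Suppose that $\omega\ge1$ and $|\varphi|+|\vartheta\varphi|+|\vartheta^2\varphi|\le B$ at a given point, and put
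$$\eta=\frac{B}{\kappa_0w_0}=\frac{B}{2\omega^2\delta_1}.$$
Then $|r_u-r_0|\le\eta\rho_0$ and $|tu''-\rho_0|\le\eta\rho_0$.

Assume $\eta\le c_1$, a small absolute constant. Then $r_u>0$ and $u''>0$. By Lemma 2(c), $r_u=r_0(t')$ for some $t'=t(1+O(\eta))$. Hence
$$0\le h_0-q(r_u)+tr_u\le|r_u-r_0|\,|t'-t|\le C\eta B .$$
Moreover, $p(r_u)=p(r_0)(1+O(\eta))$ and $\delta_1/\sqrt{p(r_0)}=1/(J\omega^2)$. So (2.1) gives $G(r_u,tu'')=\delta_1(1+O(\eta+\omega^{-2}))$. Altogether,
$$-C\eta B-C\,\frac{B+\delta_1}{\omega^2}\ \le\ \Phi[u]-h_0-\delta_1\ \le\ C\,\frac{B+\delta_1}{\omega^2}. \tag{3.2}$$

Let $\omega_1$ be a large absolute constant. On $\{\omega\ge\omega_1\}$, put $\varphi_\pm=\delta_1(1\pm\omega_1^2/\omega^2)$. By Lemma 2(c), we may take $B=C_1\delta_1$ for these functions, with $C_1$ independent of $\omega_1$. Then $\eta=C_1/(2\omega^2)$. For $\omega_1$ large enough, (3.2) gives
$$\Phi[h_0+\varphi_-]\ge h_0+\varphi_-,\qquad \Phi[h_0+\varphi_+]\le h_0+\varphi_+ .$$

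If $\omega(0+)\ge\omega_1$, then $\gamma\ge0$ by Lemma 2(a). So $\delta$ and $\delta_1\le w_0/\omega^2$ vanish at both $0$ and $\infty$, and Lemma 4 gives $\varphi_-\le\delta\le\varphi_+$ for all $t$. Since $\delta_1\le\frac14\vartheta\log\omega$,
$$\int_t^\infty\delta_1\omega^{-2}ds\le\tfrac18\omega^{-2}, \tag{3.3}$$
and (3.1) follows.

Assume from now on that $\omega(0+)<\omega_1$, so that $\gamma<\omega_1$. Where $\omega=\omega_1$ we have $\varphi_-=0\le\delta$. Therefore $\delta\ge\varphi_-$ on $\{\omega\ge\omega_1\}$.

**The upper barrier.** Let $\omega_2>\omega_1$ be an absolute constant to be fixed, and define $t_2$ by $\omega(t_2)=\omega_2$. On $[t_2,\infty)$ put
$$b=\tfrac14(t_2/t)^2,\qquad u=h_0+\varphi_++b .$$
We claim that $\Phi[u]\le u$. Here we may take $B=C_1\delta_1+7b$. For $\omega_1$ large,
$$tr_u\ge w_0-C_1\delta_1+2b\ge w_0/2+2b .$$

Where $b\le c_1\kappa_0w_0/14$, we have $\eta\le c_1$, and the claim follows from (3.2) for $\omega_1$ large.

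Elsewhere $|tu''|\le Cb/t\le Cr_u$. By (2.1) and the inequality $p(r)\ge r^2(r^2+e_2)$,
$$\Phi[u]-h_0\le G(r_u,tu'')\le Cb\,\min\Big(\frac1t,\ \frac1{t\sqrt{r_u^2+e_2}}\Big).$$
If the claim fails, the right side exceeds $b$. Then $t$, $w_0$ and $t^2e_2$ are all at most $C$. By (1.3), $a_\ell a_j\le\min(tn_\ell,tn_j)\le t\sqrt{e_2}$, so $a_j\le C$, and likewise $a_k\le C$. Now (1.5) gives $a_\ell\le\max(1,\gamma+C)$, and then $\omega\le\omega_1+C_2$, with $C_2$ independent of $\omega_2$. Choosing $\omega_2=\omega_1+C_2+1$ excludes this and proves the claim.

At $t_2$, Theorem 1 gives $\delta\le1/4=b$. Lemma 4 now yields
$$|\delta-\delta_1|\le\omega_1^2\delta_1/\omega^2+b\qquad(t\ge t_2).$$
We have $\int_t^\infty b\,ds=b/2$, and $t_2/t\le\omega_2/\omega$ because $\vartheta\log\omega\le1$. Together with (3.3), this proves (3.1) for $t\ge t_2$.

It remains to bound $\int_{t_*}^{t_2}(\delta+\delta_1)\,ds$ by a constant. The integral of $\delta_1$ is at most $\frac14\log\omega_2$. If $\gamma<0$, then $\log(t_2/t_*)\le22\log\omega_2$ and $\delta\le1/4$. If $\gamma\ge0$, then $\delta\le d-h_0=f_0$, and Lemma 2(b) applies. This proves (3.1).

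### 3.2 Analysis at Large $P$: the Range $t<t_*$

We regard all functions as functions of $\tau=t/t_*\in(0,1]$. Put
$$U=Mt^{-d},\qquad f=d-h,\qquad w=tr,\qquad \kappa=\rho/r\ge0 .$$
Then
$$\vartheta U=-fU,\qquad \vartheta f=w,\qquad \vartheta w=(1-\kappa)w .$$
Also $0<w\le f$, since $r$ is nonincreasing. By Section 3.1, it suffices to prove
$$U(\tau)\asymp U(1)\Lambda(\tau). \tag{3.4}$$

If $\gamma\ge0$, then $\Lambda\asymp1$ and $0\le f\le f_0\le C\tau^{1/6}$, so (3.4) holds. Assume therefore that $\gamma<0$. Then $f=(1-\varepsilon)^2/4+f_0-\delta$, and Theorem 1 gives
$$f_0-\varepsilon/2\le f\le f_0+1/4\le C. \tag{3.5}$$
Put $g=h+w=q_\infty+O(1)$. By (1.1) and (1.4),
$$\kappa^2=(1-\varepsilon)^2-4f+4w+\chi,\qquad \chi=\frac{A/2+2e_1(g-q_\infty)}{r}+\frac{g^2}{r^2}. \tag{3.6}$$

To bound $\chi$, evaluate the algebraic quantities at $t=t_*$, where $tS\le1$ and $w_0\le1/4$. There $tn_i\le(tS)^2\le1$ and $tq_\infty=tSw_0+tf_0\le C$. The left side of (1.4) vanishes at $r=r_0$, $g=h_0+w_0=q_\infty+O(1)$. This gives $A\le C(e_1+r_0)$. Thus $t_*(e_1+q_\infty+A)\le C$, and so
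$$|\chi|\le C\big(\tau/w+\tau^2/w^2\big). \tag{3.7}$$

**The resonant case.** Suppose $\varepsilon\le1/8$. Choose an absolute $\tau_0$ such that $f_0\le1/16$ for $\tau\le\tau_0$. In that range $f\le5/16$, so $\zeta:=1-\varepsilon-2f\ge1/4$.

Put $Z=w-\varepsilon f-f^2$. Then (3.6) reads $\kappa^2=\zeta^2+4Z+\chi$, and
$$\vartheta Z=w(\zeta-\kappa)=-\frac{w(4Z+\chi)}{\zeta+\kappa}.$$
Since $|\chi|=|\kappa^2-\zeta^2-4Z|\le C(\zeta+\kappa)^2$, estimate (3.7) gives
$$\frac{|\chi|}{\zeta+\kappa}\le C\min(|\chi|,|\chi|^{1/2})\le\frac{C\tau}{w}.$$
The coefficient of $Z$ in its equation is negative, and $Z(0+)=0$. Hence $|Z|\le C\tau$.

The function $V=fU=-\vartheta U$ satisfies $\vartheta(\tau^{-\varepsilon}V)=\tau^{-\varepsilon}ZU$. For $\tau\le\tau_1\le\tau_0$ we have $U(\tau)\le U(\tau_1)(\tau_1/\tau)^{5/16}$. Integration therefore gives
$$\big|(\tau_1/\tau)^{\varepsilon}V(\tau)-f(\tau_1)U(\tau_1)\big|\le C_3\tau_1U(\tau_1), \tag{3.8}$$
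with $C_3$ independent of $\tau_1$.

We next bound $f(\tau_1)$ from below. Here $-\gamma\ge1-\varepsilon\ge7/8$. Consider the point where $\omega=1/2$; by Lemma 2(a) it has $\tau\ge2^{-22}$. At this point $T:=tS\le1/2$ and $t\le tm\le T^2\le T/2$, so $a_\ell\ge T/6$. By (1.5), $7/8\le T+2w_0/a_\ell$, whence $w_0\ge T/32$. Then $1/4=T^2+4w_0\le20w_0$. Since $\vartheta\log w_0=1-\kappa_0\le10/11$,
$$f_0\ge w_0\ge\tau^{10/11}/80\qquad(\tau\le2^{-22}).$$

We can therefore fix an absolute $\tau_1\le\tau_0$ with $f_0(\tau_1)\ge4C_3\tau_1$. Put $\varepsilon_0=\min(1/8,4C_3\tau_1)$. For $\varepsilon\le\varepsilon_0$, (3.5) gives $f(\tau_1)\ge2C_3\tau_1$. Then (3.8) yields $V(\tau)\asymp\tau^\varepsilon U(\tau_1)$ on $(0,\tau_1]$. Integrating $\vartheta U=-V$, and using that $f$ is bounded on $[\tau_1,1]$, proves (3.4).

**The nonresonant case.** Suppose $\varepsilon_0<\varepsilon\le1$, so that $\Lambda\asymp1$. By (3.6) and (3.7), there are absolute constants $\theta,K>0$, with $\theta<K$, such that
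$$K\tau\le w\le\theta\quad\Longrightarrow\quad\vartheta\log w=1-\kappa\ge\varepsilon_0/2 .$$
Since $\int_0^1w\,d\tau/\tau=f(1)\le C$, there is $\tau_2\in[c,\theta/K]$ with $w(\tau_2)<\theta$.

We claim that $w<\theta(\tau/\tau_2)^{\varepsilon_0/4}$ on $(0,\tau_2]$. Otherwise, consider the largest point of equality. There $\vartheta\log w\le\varepsilon_0/4$ and $K\tau\le w\le\theta$, which is impossible. Integrating twice gives $\int_0^1f\,d\tau/\tau\le C$. This is (3.4), and Theorem 2 is proved. ∎

## 4 The Outage Probability

Theorem 2 concerns only real $\nu$. This is enough to recover the distribution, because the law of $I$ is log-concave. Let $Q$ denote the standard Gaussian tail function.

**Theorem 3.**

(a) *Put $\mathcal L(\nu)=\nu^{-1}e^{\Psi(\nu,t)+\nu R}$. For all $n\ge1$, $\alpha\ge0$, $t>0$ and $R>0$, with absolute implied constants,*
$$P_{\rm out}(R)\asymp\Big(\inf_{\nu>0}\mathcal L(\nu)\Big)^2\int_0^\infty\frac{d\nu}{\mathcal L(\nu)} .$$

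(b) *Let $\nu\ge0$ and $R=R_0(\nu)$. As $\min(\omega,nm)\to\infty$, uniformly in all parameters,*
$$P_{\rm out}(R)=\exp\big(F-E+\nu R+\tfrac12\nu^2\sigma^2\big)\,Q(\nu\sigma)\,(1+o(1)).$$

**Remark 4.** As $\nu\to\infty$, (1.3) gives $y_1,y_2=O(1/\nu)$ for fixed $n,m,t$. So $R_0$ decreases from the Coulomb fluid mean to $0$, and every rate below that mean has the form required in (b).

### 4.1 Log-Concavity

Put $v_j=\log(1+x_j/t)$. On the convex set $0<v_1<\dots<v_n$, the joint density is proportional to
$$\prod_{i<j}(e^{v_j}-e^{v_i})^2\prod_j(e^{v_j}-1)^\alpha\exp(v_j-te^{v_j}).$$
It is log-concave, because $\log(e^x-1)$ is concave. By Prékopa's theorem that marginals of log-concave functions are log-concave [13], both the density of $I=\sum_j v_j$ and the function $P_{\rm out}$ are log-concave.

We use two standard facts.

1. If $\xi$ has a log-concave density $\pi$ with mean $0$ and standard deviation $\varsigma$, then $\pi(0)\asymp1/\varsigma$, $\mathbb E e^{c|\xi|/\varsigma}\le C$, and $\Pr(\pm\xi\ge c\varsigma)\ge c$ [14, Section 5].
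2. Log-concave densities that converge weakly to the Gaussian density converge to it uniformly and in $L^1$ [15, Proposition 2].

### 4.2 Proof of Theorem 3

(a) Put
$$\mathcal L_1(\nu)=\int_{\mathbb R}P_{\rm out}(R+x)e^{-\nu x}dx .$$
This is infinite for $\nu\le0$ and equals $\nu^{-1}M(\nu,t)e^{\nu R}$ for $\nu>0$. By Theorem 2, $\mathcal L_1\asymp\mathcal L$ on $(0,\infty)$.

The function $\mathcal L_1$ tends to infinity at $0$ and at $\infty$, so it has a minimizer $\nu_0>0$. Then
$$\pi(x)=P_{\rm out}(R+x)e^{-\nu_0x}/\mathcal L_1(\nu_0)$$
is a log-concave density with mean $0$. Let $\varsigma$ be its standard deviation. By fact 1, $P_{\rm out}(R)\asymp\mathcal L_1(\nu_0)/\varsigma$.

The Laplace transform of $\pi$ is $\mathcal L_1(\nu_0+a)/\mathcal L_1(\nu_0)$. By fact 1 again, it is at most $C$ for $|a|\le c/\varsigma$ and at least $ce^{c|a|\varsigma}$ for all real $a$. Hence
$$\int_0^\infty\frac{\mathcal L_1(\nu_0)}{\mathcal L_1(\nu)}\,d\nu\asymp\frac1\varsigma ,$$
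which proves (a).

(b) Take any sequence of parameters with $\min(\omega,nm)\to\infty$. By Lemma 2(d), $\omega\sigma\to\infty$. Fix $a\ge0$. On the interval $[\nu,\nu+a/\sigma]$, the same lemma shows that $\log\omega$, $\log\sigma$ and $E$ vary by $o(1)$. Theorem 2 and Lemma 1(c) then give
$$\log M(\nu+a/\sigma,t)-\log M(\nu,t)=-aR/\sigma+a^2/2+o(1).$$

Let $\pi$ be the density of $\xi=(I-R)/\sigma$ under the law tilted by $e^{-\nu I}$. We have shown that its Laplace transform tends to $e^{a^2/2}$ for all $a\ge0$. The continuity theorem, applied to the measures $e^{-x}\pi(x)dx$, shows that $\pi(x)dx$ converges vaguely to the standard Gaussian law. Since the limit has mass one, the convergence is weak. By fact 2, it is uniform and in $L^1$.

Now
$$P_{\rm out}(R)=M(\nu,t)e^{\nu R}\int_{-\infty}^0e^{\nu\sigma x}\pi(x)\,dx .$$
Replacing $\pi$ by the Gaussian density changes the integral by $o(1)/(1+\nu\sigma)$. The Gaussian integral equals $e^{\nu^2\sigma^2/2}Q(\nu\sigma)\asymp1/(1+\nu\sigma)$. Theorem 2 completes the proof. ∎

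**Remark 5.** At $\nu=0$, the proof shows that the Gaussian approximation of [1], with the Coulomb fluid mean and variance, is asymptotically exact whenever $nm\to\infty$ and $\alpha^2+2t(n+m)+t^2\to\infty$. For $m=n\to\infty$, this covers every $P=o(n^2)$. For $\alpha\to\infty$, it covers every $P$.

## 5 Concluding Remarks

We have turned the Painlevé V representation of [1] into an elementary evaluation of the Hankel determinant, with an error bound that is uniform in all four parameters. A single formula now gives the outage probability in the Gaussian, large deviation and high-SNR regimes, and in the transitions between them.

We have not computed the absolute constants in Theorems 2 and 3. We have also not treated positive $\lambda$, which governs the upper tail of $I$ and involves a transition from a hard to a soft edge, or the deformed Jacobi weight of the multi-user problem.

## 6 Appendix: Some Algebraic Identities

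**Proof of Lemma 1.**

(a), (b). For $r>0$ put
$$z_i=\Big(\frac{(r+n_j)(r+n_k)}{r(r+n_i)}\Big)^{1/2}.$$
Then $z_jz_k=1+n_i/r$ and $z_1z_2z_3=\sqrt p/r^2$. Expanding the product gives $q'(r)=r\prod_i(z_i-1)$.

At most one $z_i$ is $\le1$. So $q'>0$ exactly when all $z_i>1$, that is, when $r(n_i-n_j-n_k)<n_jn_k$ for each $i$. This defines an interval with left end $0$, on which we put $y_i=1/(z_i-1)$. The equation $q'(r)=t$ becomes $r=tY_3$, and $z_jz_k=1+n_i/r$ becomes (1.3). Conversely, every positive solution of (1.3) arises in this way.

We have $r+n_i=ty_i(1+y_j)(1+y_k)$, which gives the stated values of $p(r_0)$ and $h_0$. Logarithmic differentiation, using $r/(r+n_i)=y_jy_k(1+y_i)/\Pi$, gives
$$\frac{d\log y_i}{d\log r}=\frac{(1+y_i)(S+2y_jy_k)}{2\Pi},\qquad \frac{d\log q'}{d\log r}=-\frac J{2\Pi}.$$
Since $q'(0+)=\infty$ and $q(\infty)=q_\infty$ is finite, $q'$ decreases from $\infty$ to $0$ on the interval. This proves (a) and (b), and also
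$$\vartheta\log y_i=-(1+y_i)(S+2y_jy_k)/J. \tag{6.1}$$

(c). From (6.1),
$$J\vartheta S=-S^3+S^2+2SY_2-2Y_3(S+2),\qquad J\vartheta Y_3=-Y_3(J+2\Pi).$$
It follows that
$$\vartheta\log\sqrt{p(r_0)}=-\frac{S+2Y_2+4Y_3}{J},\qquad \vartheta\log\omega=\frac{S+2Y_2+4Y_3}{J}-12\delta_1. \tag{6.2}$$
Since $12E=\log\big(\omega\sqrt{p(r_0)}/e_3\big)$ and $E(\infty)=0$, the formula for $E$ follows.

Now treat the $n_i$ as real variables and write $\partial_i=\partial/\partial n_i$. Differentiating (1.3), whose Jacobian is $t^3J$, gives
$$tJ\,\partial_3(y_1,y_2,y_3)=\big(-y_1(S-2y_2),\ -y_2(S-2y_1),\ (1+y_3)S\big), \tag{6.3}$$
and symmetrically for $\partial_1$ and $\partial_2$. The definition of $h_0$ as a maximum gives $\partial_ih_0=ty_jy_k$. By (6.1) and (6.3),
$$\partial_i^2h_0=\vartheta K_i,\qquad \partial_i\partial_jh_0=-\vartheta L_k .$$
Hence $\tilde F=-\int_t^\infty h_0\,ds$ satisfies $\partial_i^2\tilde F=K_i$ and $\partial_i\partial_j\tilde F=-L_k$. It is homogeneous of degree two in $(n_1,n_2,n_3,t)$, so Euler's relation gives
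$$2\tilde F=\sum_{a,b=1}^3n_an_b\,\partial_a\partial_b\tilde F+3h_0+w_0,\qquad \partial_3\tilde F=\sum_{a=1}^3n_a\,\partial_a\partial_3\tilde F+\partial_3h_0 .$$
These identities say that $\tilde F=F$ and $\partial_\nu F=-R_0$.

(d). We have $h_0(0+)=\sup q$. If $\gamma\ge0$, take $g$ in (1.4) to be the product of the two smaller $n_i$, which equals $d$. The right side becomes $(g-\gamma r)^2$. So $q\le g$, with equality at $r=g/\gamma\in(0,\infty]$.

If $\gamma<0$, take $g=q_\infty>0$. The right side is positive, so $\sup q=q(\infty)=q_\infty$. Choose an integer $0\le k\le n$ with $|\nu-\alpha-2k|\le1$. Then $d=k(\alpha+k)+(n-k)\nu$ and $q_\infty=n\nu-(\nu-\alpha)^2/4$. Their difference is $(\nu-\alpha-2k)^2/4=(1-\varepsilon)^2/4$. ∎

**Proof of Lemma 2.**

(a). The first bounds follow from $4Y_3\le J$ and $\Pi\le J$. Since $J$ decreases in $t$, we have $\vartheta\log\omega\le1$. By (6.2),
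$$J^2\big(\vartheta\log\omega-\kappa_0/2\big)=S^2Y_2+3S^2Y_3-12SY_3-8Y_2Y_3 .$$
Use $S^2\ge3Y_2$, $S\ge3Y_3^{1/3}$ and $SY_2\ge3Y_3^{2/3}+9Y_3$. The right side is then at least $S(3Y_3^{2/3}+Y_3^{4/3}-3Y_3)\ge0$.

If $\gamma<0$, then (1.5) gives $1+y_\ell\le2(1+y_j)(1+y_k)$. So $\Pi\ge(1+y_\ell)^2/2\ge S^2/18$, and $J\le22\Pi$.

(b). Since $1\le m\le tS^2$, we have $S\ge12$ for $t\le1/144$. In that range $Y_2\le S^2/3$ gives $\kappa_0\le5/6$, so $\vartheta\log w_0\ge1/6$. Also $t_1\le K$, and $w_0\le K^2/4$ on $(0,t_1]$. Hence $w_0\le C_K(t/t_1)^{1/6}$. Finally, $f_0=\int_0^tw_0\,ds\ge w_0$, because $r_0$ decreases.

(c). Each function is a power of $t$ times a quotient of fixed polynomials in the $y_i$ with positive coefficients. By (6.1), $-\vartheta\log y_i$ is also such a quotient, and it lies in $[0,2]$. Differentiating monomials twice gives the claim.

(d). By (6.3), the $\nu$-derivatives of $\log y_1$, $\log y_2$ and $\log(1+y_3)$ are at most $1/\omega$ in modulus. Since $y_1y_2(1+y_3)\le J$, we also get $|\partial_\nu\log J|\le C/\omega$. The derivative bounds follow, on writing
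$$\sigma^2=\log\Big(1+\frac{y_1y_2}{1+y_1+y_2}\Big).$$
As $y_1\le y_2$, this formula also gives $\sigma^2\ge c\min(1,y_1,y_1y_2)$. It remains to note that $\omega^2\ge\omega$, that $\omega^2y_1\ge\omega\,tSy_1\ge\omega n$, and that $\omega^2y_1y_2\ge t^2S^2y_1y_2\ge nm$. ∎
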